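\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title{Complexity of Manipulating Fisher Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fisher market mechanism allocates divisible goods according to a competitive
equilibrium of the reported utilities. A buyer can gain by misreporting, and the
size of the gain is well understood. We settle the complexity of finding the best
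report for utilities with constant elasticity of substitution.

Fix any finite set of permitted elasticities. If it lies in $[0,1]$ or in $[1,2]$,
a best response can be computed to any precision in polynomial time. For every other
set, it is NP-hard to approximate a best response within some constant factor. For a
common elasticity, the problem therefore becomes hard exactly above $2$. For linear
utilities it is strongly NP-hard even with equal budgets, which is the case of the
maximum Nash welfare rule, and verifying a pure Nash equilibrium is coNP-hard.
\end{abstract}

\section{Introduction}

A standard way to allocate divisible goods is to give every buyer a budget and to
find prices at which the market clears. This is the \emph{Fisher market mechanism}.
With equal budgets it is known as competitive equilibrium from equal incomes, and for
the utilities considered here it then maximizes Nash welfare \citep{Eis61}. These are
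the utilities with constant elasticity of substitution (CES). As the elasticity
$\sigma$ grows, they range from Leontief ($\sigma=0$) through Cobb--Douglas
($\sigma=1$) to linear ($\sigma=\infty$).

The mechanism is not strategyproof, since a buyer's report moves the prices.
\citet{ABG+10} formulated the resulting game. They characterized its pure Nash
equilibria for two linear buyers, and asked for a characterization for more buyers
and for an analysis of other utilities. Later work established existence and welfare
guarantees for equilibria \citep{BCD+14,BGM22}. It also showed that misreporting can
at most double a buyer's utility in Leontief, linear and gross substitutes markets
\citep{CDZ11,CDZZ12,CDT+22}. In those markets the truthful report is thus a
$1/2$-approximate best response.

These results leave open whether a best response can be found efficiently. The
apparent difficulty of computing one has been offered as a reason to accept
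manipulable rules such as maximum Nash welfare \citep{BTWY23}. The Cobb--Douglas case
is easy, since it coincides with the proportional-share game, whose best responses
solve a separable concave problem \citep[see][]{FLZ05}. For the other elasticities we
know of neither a general algorithm nor a hardness result.

\paragraph{Results}
We give a complete classification. Let $\cE$ be the finite set of elasticities that
buyers may have.
\begin{itemize}
\item If $\cE$ is contained in neither $[0,1]$ nor $[1,2]$, then approximating a best
response within some constant factor is NP-hard (Theorem~\ref{th:hard}).
\item If $\cE\subseteq[0,1]$ or $\cE\subseteq[1,2]$, then a $(1-\eps)$-approximate
best response can be computed in time polynomial in the input size and $\log(1/\eps)$
(Theorem~\ref{th:easy}).
\end{itemize}
For a common elasticity the boundary is $\sigma=2$, the utility
$(\sum_j w_j\sqrt{x_j})^2$. It lies strictly inside the range $\sigma\ge1$ of gross
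substitutes. Moreover, mixing elasticities from the two sides of $1$ causes hardness
however close to $1$ they are.

For linear utilities we give a second reduction in which all budgets are equal
(Theorem~\ref{th:equal}). It implies that verifying a pure Nash equilibrium is
coNP-hard (Corollary~\ref{cor:nash}). Hence the characterization requested by
\citet{ABG+10} cannot be one that is checkable in polynomial time, unless P${}={}$NP.

\section{Preliminaries}

There are $m$ divisible goods, each in unit supply, and buyers $0,1,\dots,n$ with
$n\ge1$. Buyer $0$ is the \emph{manipulator} and the others are her \emph{opponents}.
Buyer $i$ has a rational budget $b_i>0$, a nonzero rational coefficient vector
$a_i\ge0$, and an elasticity $\sigma_i\in\cE$. The set
$\cE\subseteq\mathbb{Q}_{\ge0}\cup\{\infty\}$ is finite and fixed. The utility with
coefficients $a$ and elasticity $\sigma\notin\{0,1,\infty\}$ is
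\[
u(x)=\Big(\sum_{j}a_j^{1/\sigma}x_j^{\rho}\Big)^{1/\rho},\qquad \rho=1-1/\sigma .
\]
For $\sigma=0,1,\infty$ it is $\min_j x_j/a_j$, $\prod_j x_j^{a_j/\sum_k a_k}$ and
$\sum_j a_jx_j$, respectively. In each case $j$ ranges over the support of $a$.

A \emph{market equilibrium} consists of prices $p\ge0$ and an allocation in which
every buyer gets a best affordable bundle and every good with a positive price is
fully sold. Market equilibria are exactly the optimal primal--dual pairs of the
program that maximizes $\sum_i b_i\log u_i(x_i)$ over allocations \citep{Eis61}. Hence
they exist, their prices sum to the total budget, and every equilibrium allocation is
supported by every equilibrium price vector.

If $\sigma_i$ is finite and $p>0$, the unique best affordable bundle of buyer $i$ is
\begin{equation}\label{eq:demand}
y_{ij}(p)=\frac{b_i\,a_{ij}\,p_j^{-\sigma_i}}{\sum_k a_{ik}\,p_k^{1-\sigma_i}} .
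\end{equation}
We omit terms with zero coefficients and put $0^0=1$. The formula then makes sense as
long as $p$ is positive on the support of $a_i$, or $\sigma_i=0$ and $a_i\cdot p>0$.
We call $p$ \emph{admissible} if this holds for every opponent. Equilibrium prices are
admissible, and an equilibrium bundle of buyer $i$ is at least $y_i(p)$. We write
$y(p)=\sum_{i\ge1}y_i(p)$. Note that $y(\lambda p)=y(p)/\lambda$.

The manipulator may report any nonzero coefficient vector $a\ge0$ in place of $a_0$.
Let $\OPT$ be the supremum of her true utility over all reports and all resulting
market equilibria. A \emph{best response} is a report that gives her $\OPT$. The
computational task is to output a report together with the bundle it yields. Linear
markets may have several equilibrium allocations. Our theorems hold for every
tie-breaking rule, because the bounds in their proofs hold in every equilibrium.

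The manipulator can in effect choose the prices and keep whatever is not demanded.

\begin{lemma}\label{lem:implement}
Let $p>0$ sum to the total budget. Suppose that every opponent has a unique best
affordable bundle at $p$, and that these bundles sum to $y\le\one$. Let $x=\one-y$. If
the manipulator reports $a_j=x_jp_j^{\sigma_0}$, or $a=p$ when $\sigma_0=\infty$, then
she receives $x$ in every market equilibrium.
\end{lemma}
\begin{proof}
The opponents spend their budgets, so $p\cdot x=b_0$. For finite $\sigma_0$,
formula~\eqref{eq:demand} shows that the reported demand is $x$. For
$\sigma_0=\infty$, every bundle of cost $b_0$ is optimal for the report. So $p$ is an
equilibrium price vector and supports every equilibrium allocation. This determines
the opponents' bundles, and market clearing determines hers.
\end{proof}

\section{Computing a Best Response: Case of Strong Substitutes or Mixed Markets}

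The following example shows that the manipulator can face a discrete choice although
the goods are divisible.

\begin{example}
There are three goods $e,g,g'$ and four linear buyers with budgets $73,7,25,25$. Buyer
$1$ values all goods equally, buyer $2$ wants only $g$, and buyer $3$ wants only $g'$.
Suppose that the manipulator gets all of $e$. Let $q\le q'$ be the prices of the other
two goods in increasing order. Buyer $1$ avoids $e$, so $p_e\ge q$ and $2q+q'\le130$.
By the Cauchy--Schwarz inequality, the opponents take a total of
\[
\frac{32}{q}+\frac{25}{q'}\ \ge\ \frac{(8+5)^2}{130}=1.3
\]
units of $g$ and $g'$, with equality only for $(q,q')=(40,50)$. Thus the manipulator's
equilibrium bundle can be $(1,0.2,0.5)$ or $(1,0.5,0.2)$, but not their average. She
has to decide which good will draw buyer $1$ away from $e$.
\end{example}

Our reduction combines many such decisions. Diverting opponents from a valuable item,
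so that the item tests a constraint, is also the scheme of the NP-hardness proofs for
manipulating the probabilistic serial rule \citep{AGM+15} and sequential allocation
\citep{ABLM17}. In those mechanisms the diversion is a matter of timing. Here it has
to be achieved through prices, on which demand depends smoothly when $\sigma$ is
finite.

\begin{theorem}\label{th:hard}
Suppose that $\cE$ is contained in neither $[0,1]$ nor $[1,2]$. There is a constant
$\delta>0$ such that, given a market with elasticities in $\cE$ and a rational $U>0$,
it is NP-hard to distinguish $\OPT\ge(1+\delta)U$ from $\OPT\le U$.
\end{theorem}

\begin{proof}
We use the gap theorem of \citet{Pet94} for bounded three-dimensional matching, in the
following form. There are constants $D$ and $\gamma>0$ for which the following problem
is NP-hard. We are given $N$ elements, with $N$ divisible by $3$, and a family $\cT$ of
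triples such that every element lies in at least one and at most $D$ triples. We must
distinguish \emph{yes-instances}, in which some triples partition the elements, from
\emph{no-instances}, in which any disjoint triples cover at most $(1-\gamma)N$
elements.

At least one of the following cases applies. We fix one.
\begin{itemize}
\item[(A)] $\cE$ contains a finite $\sigma>2$.
\item[(B)] $\cE$ contains $\sigma=\infty$.
\item[(C)] $\cE$ contains $\sigma,\sigma'\in[0,2]$ with $(\sigma-1)(\sigma'-1)<0$. We
name them so that $|\sigma'-1|\le|\sigma-1|$ and $\sigma'>0$.
\end{itemize}

\paragraph{High-level Idea}
The opponents have small budgets, so the manipulator essentially minimizes a weighted
sum of their consumption, subject to a fixed sum of prices. Each element has a
valuable good and a buyer who threatens to take it. That buyer is diverted if the
goods of the triples containing the element are suitably priced. Pricing a triple good
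in this way has a cost, which in cases (A) and (C) is strictly concave in the amount
of diversion. In case (B) only the cheapest triple good diverts at all. In each case
an element is best served by exactly one triple.

\paragraph{The Market}
We use small rational constants $\eta,\eps\in(0,1)$, fixed below. There is a good $e$
for each element and a good $T$ for each triple. In case (C) each triple has a second
good $T'$. All coefficients not listed are zero.
\begin{itemize}
\item The \emph{buyer of element $e$} has elasticity $\sigma$ and budget $\eps$. In
cases (A) and (C), his coefficient is $\eta$ for $e$ and $\eta^{\sigma-1}$ for each
$T\ni e$. In case (B), it is $1$ for $e$ and $\eta$ for each $T\ni e$.
\item In cases (A) and (B), the \emph{buyer of triple $T$} has elasticity $\sigma$ and
budget $\eps/\eta$, and wants only $T$. In case (C), he has elasticity $\sigma'$ and
budget $\eps$, and his coefficient is $\eta$ for $T'$ and $\eta^{\sigma'-1}$ for $T$.
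\item The manipulator has elasticity $\sigma_0=\sigma$ in cases (A) and (B), and
$\sigma_0=\max\{\sigma,\sigma'\}$ in case (C). Let $\rho=1-1/\sigma_0\in(0,1]$. Her
utility is $V(x)^{1/\rho}$, where
\[
V(x)=\sum_j w_jx_j^\rho,\qquad w_e=w_{T'}=1/\eta,\qquad w_T=\eta^2 .
\]
Her budget brings the total budget to a number $M$, defined below.
\end{itemize}
We take $1/\eta$ to be a suitable perfect power, so that all coefficients are
rational.

\paragraph{Cost of an Equilibrium}
Consider any report and any resulting market equilibrium. Let $y$ be the opponents'
total demand, given by~\eqref{eq:demand} or, in case (B), by the allocation. The
manipulator gets at most $\one-y$. Define the \emph{cost}
\[
F=\sum_j p_j+\frac{w\cdot y}{\eps}=M+\frac{w\cdot y}{\eps}.
\]
Each of the goods $T$ and $T'$ is wanted by an opponent of positive elasticity, so its
price is positive. The price $p_e$ can be zero only if $\sigma=0$. Put
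\[
q_T=p_T/\eta,\qquad A_e=p_e+w_ey_e/\eps,\qquad
g_s(\pi,S)=\pi+\frac{1}{\eta\pi+\pi^sS}.
\]
In cases (A) and (C), formula~\eqref{eq:demand} gives
$A_e=g_\sigma\big(p_e,\sum_{T\ni e}q_T^{1-\sigma}\big)$. In cases (A) and (B), let
$B_T=1/q_T$, which is the contribution of the buyer of $T$ to $w\cdot y/\eps$. In case
(C), let
\[
B_T=p_{T'}+w_{T'}y_{T'}/\eps=g_{\sigma'}\big(p_{T'},q_T^{1-\sigma'}\big).
\]
What remains of $F$ are the prices of the goods $T$ and their consumption by buyers of
budget $\eps$. At most four such buyers want $T$, and each takes at most
$\eps/(\eta q_T)$ of it. Therefore
\begin{equation}\label{eq:cost}
F=\sum_e\Big(A_e+\frac13\sum_{T\ni e}B_T\Big)+R,\qquad
0\le R\le\eta\sum_T\Big(q_T+\frac4{q_T}\Big).
\end{equation}

Let $c_s=\inf_{\pi>0}(\pi+\pi^{-s})>0$. Rescaling $\pi$ shows that
\begin{equation}\label{eq:inf}
\inf_{\pi>0}\Big(\pi+\frac1{\pi^sS}\Big)=c_sS^{-1/(1+s)} .
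\end{equation}
Accordingly, define
\[
\alpha_e=\begin{cases}
c_\sigma\big(\sum_{T\ni e}q_T^{1-\sigma}\big)^{-1/(1+\sigma)}&\text{in (A), (C)},\\
\min_{T\ni e}q_T&\text{in (B)},
\end{cases}
\qquad
\beta_T=\begin{cases}
1/q_T&\text{in (A), (B)},\\
c_{\sigma'}\,q_T^{(\sigma'-1)/(1+\sigma')}&\text{in (C)},
\end{cases}
\]
and let $\varphi_e=\alpha_e+\frac13\sum_{T\ni e}\beta_T$. As a function of
$(q_T)_{T\ni e}$, this quantity does not depend on $\eta$ or $\eps$.

\begin{claim}\label{cl:lower}
$F\ge\sum_e\min\big\{\eta^{-1/4}/3,\ \varphi_e/(1+\sqrt\eta)\big\}$.
\end{claim}
\begin{proof}
If $\pi^sS\ge\sqrt\eta\,\pi$, the denominator in $g_s$ is at most
$(1+\sqrt\eta)\pi^sS$. Then $g_s(\pi,S)\ge c_sS^{-1/(1+s)}/(1+\sqrt\eta)$
by~\eqref{eq:inf}. This includes the case $\pi=s=0$. Otherwise
$g_s(\pi,S)\ge\pi+1/(2\sqrt\eta\,\pi)\ge\eta^{-1/4}$.

In case (B), if $p_e\ge\alpha_e$ then $A_e\ge\alpha_e$. If $p_e<\alpha_e$, the buyer of
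$e$ spends everything on $e$, and $A_e=p_e+1/(\eta p_e)\ge\eta^{-1/4}$.

So in all cases $A_e\ge\min\{\eta^{-1/4},\alpha_e/(1+\sqrt\eta)\}$ and
$B_T\ge\min\{\eta^{-1/4},\beta_T/(1+\sqrt\eta)\}$. Now apply~\eqref{eq:cost}.
\end{proof}

\paragraph{Choice of Triples}
Put $z_T=q_T^{1-\sigma}$ in cases (A) and (C), and $z_T=1/q_T$ in case (B).

\begin{claim}\label{cl:choice}
There are positive constants $\varphi^*,z^*,c$, depending only on the elasticities and
$D$, such that for every element $e$:
\begin{enumerate}
\item[(i)] $\varphi_e\ge\varphi^*$;
\item[(ii)] $\varphi_e\to\varphi^*$ if one of the $z_T$ with $T\ni e$ tends to $z^*$
and the others tend to $0$;
\item[(iii)] $\varphi_e\ge\varphi^*+c$ unless exactly one $T\ni e$ has $z_T>z^*/2$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $z=(z_T)_{T\ni e}$ have $d\le D$ coordinates, and let $S$ be their sum. In cases
(A) and (C),
\[
\varphi_e=c_\sigma S^{-1/(1+\sigma)}+c'\sum_{T\ni e}z_T^\theta
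\]
for a constant $c'>0$, where
\[
\theta=\frac1{\sigma-1}\ \text{ in (A)},\qquad
\theta=\frac{|\sigma'-1|}{|\sigma-1|\,(1+\sigma')}\ \text{ in (C)}.
\]
In both cases $0<\theta<1$. So for $z\ge0$ we have $\sum_Tz_T^\theta\ge S^\theta$, with
equality exactly when at most one coordinate is nonzero. The function
$c_\sigma S^{-1/(1+\sigma)}+c'S^\theta$ is strictly convex in $\log S$ and tends to
infinity at both ends. Let $z^*$ be its unique minimizer and $\varphi^*$ its minimum.
In case (B) we have $\varphi_e=1/\max_Tz_T+S/3$, and we take $z^*=\sqrt3$ and
$\varphi^*=2/\sqrt3$.

In every case $\varphi_e$ extends continuously to $\mathbb{R}^d_{\ge0}\setminus\{0\}$.
Its minimum is $\varphi^*$, attained exactly at the $d$ points with one coordinate
$z^*$ and all others zero. This gives (i) and (ii). Since $\varphi_e\to\infty$ as
$S\to0$ or $S\to\infty$, its sublevel sets are compact. It is therefore bounded away
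from $\varphi^*$ outside any neighborhood of the $d$ minimizers. Taking the smallest
gap over $d\le D$ gives (iii).
\end{proof}

\paragraph{Choice of Constants}
Let $\tau=c\gamma/(12D)$. For a yes-instance with a given partition, we define
\emph{intended prices} $p^*$ from positive rational constants
$q^+,q^-,\pi,\pi^+,\pi^-$. Every element good has price $\pi$. A triple in the
partition has $q_T=q^+$ and $p_{T'}=\pi^+$. Every other triple has $q_T=q^-$ and
$p_{T'}=\pi^-$.

By Claim~\ref{cl:choice}(ii), we can choose $q^+$ and $q^-$ so that
$\varphi_e\le\varphi^*+\tau/2$ for all $e$. In case (B) we have $q^+<q^-$, and we take
$\pi$ slightly above $q^+$. The buyer of $e$ then demands only the good of his triple
in the partition, and $A_e=\pi$. In the other cases we choose $\pi,\pi^+,\pi^-$ to
approach the relevant infima in~\eqref{eq:inf}. One value of $\pi$ serves all elements,
because we can make every sum $\sum_{T\ni e}z_T$ arbitrarily close to $z^*$. Since
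$g_s(\pi,S)\le\pi+1/(\pi^sS)$, these choices can be made independently of $\eta$ and
$\eps$ so that, at $p^*$,
\begin{equation}\label{eq:intended}
A_e+\frac13\sum_{T\ni e}B_T\le\varphi^*+\tau\qquad\text{for all }e.
\end{equation}

Next choose $\eta$ so small that
\[
\frac{\eta^{-1/4}}3\ge\varphi^*+c,\qquad
\frac{\varphi^*+4\tau}{1+\sqrt\eta}\ge\varphi^*+3\tau,\qquad
\eta D\Big(q^\pm+\frac4{q^\pm}\Big)\le\tau .
\]
A partition has $N/3$ triples, so $\sum_jp^*_j$ depends only on $N$ and $|\cT|$. We
define $M$ by this expression for every instance. Note that $M\ge\pi N$, while the
opponents' budgets sum to $O(\eps N)$. Each good is wanted by at most four opponents,
so their demand for it at $p^*$ is at most $K\eps$, for a constant $K$ independent of
$\eps$. We choose $\eps$ last. In particular, we make it so small that $b_0>0$ and
$K\eps<1$.

\begin{claim}\label{cl:yes}
In a yes-instance, some report gives the manipulator the bundle $\one-y$, where
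$y\le K\eps\one$ and $M+w\cdot y/\eps\le N(\varphi^*+2\tau)$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:implement} to $p^*$. The bound follows from~\eqref{eq:cost},
\eqref{eq:intended} and $R\le\tau N$.
\end{proof}

\begin{claim}\label{cl:no}
In a no-instance, every equilibrium of every report has $F\ge N(\varphi^*+3\tau)$.
\end{claim}
\begin{proof}
Select the triples with $z_T>z^*/2$. Call an element \emph{bad} unless it lies in
exactly one selected triple, and let $k$ be the number of bad elements. Discard the at
most $Dk$ selected triples that contain a bad element. The remaining selected triples
are disjoint and miss at most $k+2Dk\le3Dk$ elements. Hence $k\ge\gamma N/(3D)$, that
is, $ck\ge4\tau N$. By Claims~\ref{cl:lower} and~\ref{cl:choice},
\[
F\ge\frac{N\varphi^*+ck}{1+\sqrt\eta}\ge N(\varphi^*+3\tau).\qedhere
\]
\end{proof}

\paragraph{Utility of the Manipulator}
The binomial series gives $1-\rho t-t^2\le(1-t)^\rho\le1-\rho t$ for $t\in[0,1]$. Let
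$W=\sum_jw_j$ and $L=\eps\big(N(\varphi^*+2\tau)-M\big)$. By Claim~\ref{cl:yes}, in a
yes-instance the manipulator can obtain
\[
V\ge W-\rho L-WK^2\eps^2 .
\]
By Claim~\ref{cl:no}, in a no-instance she always obtains
\[
V\le W-\rho L-\rho\eps\tau N .
\]
We have $W=\Theta(N)$ and $|L|=O(\eps N)$, with implied constants independent of
$\eps$. For a small enough constant $\eps$, both bounds lie in $[W/2,2W]$, and the
first exceeds the second by at least $\rho\eps\tau N/2$. Their ratio is then bounded
away from $1$, and so is the ratio of their $(1/\rho)$-th powers. Both bounds are fixed
linear forms in $N$ and $|\cT|$, so a suitable rational $U$ can be computed in
polynomial time.
\end{proof}

\section{Computing a Best Response: Case of Equal Budgets}

The manipulator in Theorem~\ref{th:hard} holds most of the money. For linear utilities,
hardness persists when she is no richer than anyone else.

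\begin{theorem}\label{th:equal}
Suppose that all utilities are linear and all budgets are $1$. Deciding whether a given
report is a best response is coNP-hard. Computing $\OPT$ is strongly NP-hard, and there
is no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\begin{proof}
We start from a graph with $N$ vertices and $\ell\ge1$ edges, together with a vertex
cover $C$ of size $k$ in which every vertex has a neighbor outside $C$. Deciding
whether $C$ is a minimum cover is coNP-hard. Indeed, given a graph $H$ and $s\ge2$, add
$s-1$ independent vertices adjacent to all of $H$, and let $C=V(H)$. Then $C$ is
minimum if and only if $H$ has no independent set of size $s$.

We have $k\le\ell$, and after adding isolated vertices we may assume $N\ge100\ell$. Let
$\Delta=N^{-4}$ and $\gamma=N^{-6}$. Define $\mu$ and $r$ by
\[
r=\mu+\Delta,\qquad kr+(N-k)\mu+\gamma r\ell=N+1 .
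\]
Then $1+0.9/N\le\mu\le1+1/N$, and hence $r\le1.02$ and $\mu^2-r\ge1/(2N)$.

\paragraph{The Market}
There is a good $g_v$ for each vertex $v$, a good for each edge, and one further good
$o$. The buyer of vertex $v$ has value $1$ for $g_v$ and $\gamma$ for each incident
edge. An \emph{anchor} buyer has value $1$ for $o$ and $\gamma r$ for every edge. The
manipulator has value $1$ for every $g_v$. All other values are zero. The total budget
is $N+2$. Every good is wanted by an opponent, so equilibrium prices are positive.

The anchor sets a floor on the prices of the edges. A vertex buyer turns to the edges,
and so leaves more of $g_v$, only if the manipulator raises the price of $g_v$ to about
$r$. Such uneven prices are costly for her. We measure this by the identity
\begin{equation}\label{eq:identity}
\mu^2\Big(1-\frac1t\Big)=\mu^2-2\mu+t-\psi(t),\qquad
\psi(t)=\frac{(t-\mu)^2}{t}\qquad(t>0).
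\end{equation}
The function $\psi$ is nonnegative, and increasing for $t\ge\mu$. Let
$J=N(\mu^2-2\mu)+N+1$.

\begin{claim}\label{cl:cover}
Let $P\in[1,r]^N$ satisfy $\sum_vP_v=N+1-\gamma r\ell$, and suppose that
$\{v:P_v=r\}$ is a vertex cover. Let the manipulator report $P_v$ for each $g_v$ and
zero for the other goods. Then her utility $U$ in every market equilibrium satisfies
\[
\mu^2U=J+\gamma\ell(\mu^2-r)-\sum_v\psi(P_v).
\]
\end{claim}
\begin{proof}
Price $g_v$ at $P_v$, each edge at $\gamma r$, and $o$ at $1$. These prices sum to
$N+2$. Give $o$ to the anchor, and give each edge to an endpoint $v$ with $P_v=r$. A
vertex buyer who gets $z_v$ edges also gets $1/P_v-\gamma z_v\in[0,1]$ units of $g_v$.
Give the rest to the manipulator. Everyone spends exactly $1$ on goods of the best
reported value per price, so this is an equilibrium.

Every equilibrium allocation is supported by these prices. Only the anchor wants $o$,
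which exhausts his budget. So all edges go to vertex buyers, and
$U=\sum_v(1-1/P_v)+\gamma\ell$. Now use~\eqref{eq:identity}.
\end{proof}

The \emph{given report} is the one with $P_v=r$ for $v\in C$ and $P_v=\mu$ otherwise.
Its utility $U^*$ satisfies $\mu^2U^*=J+\gamma\ell(\mu^2-r)-k\psi(r)$.

\begin{claim}\label{cl:improve}
If $C$ is not minimum, some report has $\mu^2U\ge\mu^2U^*+\Delta^2/2$.
\end{claim}
\begin{proof}
Set $P_v=r$ on a cover of size $k-1$, and $P_v=\mu+\Delta/(N-k+1)$ elsewhere. The sum
of the $P_v$ is unchanged. By Claim~\ref{cl:cover}, $\mu^2U$ increases by at least
$\Delta^2/r-\Delta^2/(N-k+1)\ge\Delta^2/2$.
\end{proof}

\begin{claim}\label{cl:optimal}
If $C$ is minimum, every equilibrium of every report has $U\le U^*$.
\end{claim}
\begin{proof}
Let $z_v$ be the total amount of edge goods received by the buyer of $v$. Let
$Z=\sum_vz_v$ and $C'=\{v:z_v>0\}$. The anchor's utility is at most
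$1+\gamma r(\ell-Z)$. It is at least $\gamma r/p_e$ for every edge $e$, because his
bundle is optimal. Hence
\[
p_e\ge\gamma r_Z,\qquad\text{where } r_Z=\frac{r}{1+\gamma r(\ell-Z)} .
\]
Note that $r\ge r_Z\ge r-2\gamma(\ell-Z)>\mu$.

Let $t_v$ be the least price per unit of value for the buyer of $v$. Then
$t_v\le p_{g_v}$, and $t_v\ge r_Z$ for $v\in C'$. His utility is $1/t_v$, so he takes
$1/t_v-\gamma z_v$ units of $g_v$. The anchor spends $1$ outside the goods $g_v$, and
the vertex buyers spend at least $\gamma r_ZZ$ outside them. Thus
\[
U\le\sum_v\Big(1-\frac1{t_v}\Big)+\gamma Z,\qquad \sum_vt_v\le N+1-\gamma r_ZZ .
\]
By~\eqref{eq:identity}, we obtain $\mu^2U\le J+h(Z,|C'|)$, where
\[
h(Z,d)=\gamma Z(\mu^2-r_Z)-d\,\psi(r_Z).
\]
Since $\mu^2U^*=J+h(\ell,k)$, it remains to show $h(Z,|C'|)\le h(\ell,k)$.

The function $h$ is nonincreasing in $d$. For $d\le k$ it is increasing in
$Z\in[0,\ell]$. Indeed, the derivative of $r_Z$ is $\gamma r_Z^2\le2\gamma$, and
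$\psi'(r_Z)=1-\mu^2/r_Z^2\le2\Delta$, so
\[
\frac{\partial h}{\partial Z}\ge\gamma\Big(\frac1{2N}-2\gamma\ell-4k\Delta\Big)>0 .
\]
If $Z>\ell-1$, then part of every edge is bought by an endpoint. So $C'$ is a cover,
$|C'|\ge k$, and $h(Z,|C'|)\le h(Z,k)\le h(\ell,k)$. If $Z\le\ell-1$, then
$h(Z,|C'|)\le h(\ell-1,0)$, and
\[
h(\ell,k)-h(\ell-1,0)\ge\gamma(\mu^2-r)-2\gamma^2\ell-k\Delta^2
\ge\tfrac12N^{-7}-2\ell N^{-12}-\ell N^{-8}>0.\qedhere
\]
\end{proof}

By Claims~\ref{cl:improve} and~\ref{cl:optimal}, the given report is a best response if
and only if $C$ is minimum. All numerators and denominators in the market are
polynomially bounded, $\OPT\le N$, and the gap in Claim~\ref{cl:improve} is
$\Omega(N^{-8})$. This gives the remaining statements.
\end{proof}

A profile of reports is a \emph{pure Nash equilibrium} if no buyer can raise his or her
true utility by changing only his or her own report.

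\begin{corollary}\label{cor:nash}
Verifying a pure Nash equilibrium is coNP-hard, even with linear utilities and equal
budgets.
\end{corollary}
\begin{proof}
Use the market and the given report of Theorem~\ref{th:equal}, and treat the opponents'
values as their reports. Let $p$ be the prices from Claim~\ref{cl:cover}. It suffices
to choose true utilities under which every opponent is best responding.

The anchor truly wants only $o$. The buyer of $v\in C$ truly wants only one edge from
$v$ to a vertex outside $C$. Each of them gets the whole of that good in every
equilibrium, and so cannot gain.

The buyer of $v\notin C$ truly wants only $g=g_v$, of which he gets $1/p_g$. Suppose
that he deviates and the prices become $p'$. These are positive, since every good is
wanted by someone else. Let $\lambda=p'_g/p_g$. If $\lambda\ge1$, he cannot afford more
than $1/p_g$. Otherwise let $Y=\{j:p'_j\le\lambda p_j\}$ and
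$p(Y)=\sum_{j\in Y}p_j\ge1$. Any other buyer who bought a good of $Y$ at $p$ strictly
prefers it, per unit of money at $p'$, to every good outside $Y$. So the other buyers
still spend at least $p(Y)-1$ on $Y$. The deviator therefore spends at most
$\lambda p(Y)-p(Y)+1\le\lambda$ on $Y$, and gets at most $\lambda/p'_g=1/p_g$ of $g$.
\end{proof}

\section{Computing a Best Response: Case of Complements or Mild Substitutes}

We now assume $\cE\subseteq[0,1]$ or $\cE\subseteq[1,2]$. By
Lemma~\ref{lem:implement}, we can optimize over prices instead of reports. We show
that this problem is convex in the right coordinates. Changes of price variables have
previously been used to describe the equilibria of CES exchange markets by convex
constraints \citep{CMPV05}.

Scale the budgets to sum to $1$, each opponent's coefficients to sum to $1$, and the
manipulator's utility $u$ so that $u(\one)=1$. She can always afford $b_0\one$, so the
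truthful report shows that $\OPT\ge b_0$. Define
\[
\viol(x,p)=\max\Big\{0,\ \sum_jp_j-1,\ \max_j\big(x_j+y_j(p)-1\big)\Big\}.
\]
For $p>0$, we use the coordinates $t_j=p_j$ if $\cE\subseteq[0,1]$, and $t_j=1/p_j$
otherwise.

\begin{lemma}\label{lem:convex}
The function $\viol$ is convex in $(x,t)$.
\end{lemma}
\begin{proof}
In both cases $\sum_jp_j$ is convex in $t$. It remains to consider $y_{ij}$ with
$a_{ij}>0$. Write $\sigma=\sigma_i$.

Suppose that $\cE\subseteq[0,1]$. Then $\sum_ka_{ik}t_k^{1-\sigma}$ is concave, so
\[
\log y_{ij}=\log(b_ia_{ij})-\sigma\log t_j-\log\sum_ka_{ik}t_k^{1-\sigma}
\]
is convex. Hence $y_{ij}$ is convex.

Otherwise $t_j=1/p_j$ and $1\le\sigma\le2$. If $\sigma=1$, then $y_{ij}$ is linear in
$t$. If $\sigma>1$, then
\[
y_{ij}=b_ia_{ij}\frac{t_j^\sigma}{I(t)^{\sigma-1}},\qquad
I(t)=\Big(\sum_ka_{ik}t_k^{\sigma-1}\Big)^{1/(\sigma-1)} .
\]
The power mean $I$ is concave because $\sigma-1\le1$. The map
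$(s,I)\mapsto s^\sigma/I^{\sigma-1}$ is the perspective of $s^\sigma$ and is therefore
jointly convex. It is also nonincreasing in $I$. So the composition is convex.
\end{proof}

Equilibrium prices may be zero or very small. The next lemma lets us search a box that
stays away from zero.

\begin{lemma}\label{lem:box}
Given a rational $\nu\in(0,1)$, one can compute in polynomial time a rational
$\zeta\in(0,1/m)$ with the following property. If $p$ is admissible, $\sum_jp_j=1$,
$x\ge0$ and $x+y(p)\le\one$, then $p'=(1-m\zeta)p+\zeta\one$ lies in $[\zeta,1]^m$ and
satisfies $\viol(x,p')\le\nu$.
\end{lemma}
\begin{proof}
Clearly $p'\ge\zeta\one$ and $\sum_jp'_j=1$. If $\sigma_i=0$, then
$y_i(p')\le y_i(p)/(1-m\zeta)$.

Suppose that $\sigma_i>0$, and let $k$ be a cheapest good in the support of $a_i$. The
denominator in~\eqref{eq:demand} is at most $1$ if $\sigma_i\le1$, and at most
$p_k^{1-\sigma_i}$ if $\sigma_i\ge1$. Since $y_{ik}(p)\le1$, we get
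$p_k\ge(b_ia_{ik})^{\max\{1,1/\sigma_i\}}$. So all prices in the supports of such
buyers are at least some rational $\lambda\in(0,1]$ that is computable from the input
in polynomial time. On these goods, $p'_j/p_j\in[1-m\zeta,\,1+\zeta/\lambda]$.

For $\zeta\le\lambda/(2m)$, formula~\eqref{eq:demand} now gives
$y(p')\le(1+Km\zeta/\lambda)\,y(p)$ for an absolute constant $K\ge2$. Take
$\zeta=\nu\lambda/(Km)$.
\end{proof}

We use the following standard consequence of the ellipsoid method
\citep[Chapter~4]{GLS88}. Suppose that a concave function on a rational box has a
Lipschitz bound of polynomial bit length and can be evaluated to $k$ bits in polynomial
time. Then a rational point of the box whose value is within $2^{-k}$ of the maximum
can be found in time polynomial in the input size and $k$.

\begin{theorem}\label{th:easy}
Suppose that $\cE\subseteq[0,1]$ or $\cE\subseteq[1,2]$. Given $\eps>0$, one can compute
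a rational report, and the bundle that it yields, with utility at least $(1-\eps)\OPT$,
in time polynomial in the input size and $\log(1/\eps)$.
\end{theorem}
\begin{proof}
It suffices to reach $(1-4\eps)\OPT$ when $\eps\le1/4$ is a power of two. Let
$\Lambda=6/(\eps^2b_0)$ and $\nu=\eps b_0/\Lambda$, and take $\zeta$ from
Lemma~\ref{lem:box}. Consider
\[
G(x,t)=u(x)-\Lambda\,\viol(x,p),\qquad x\in[\eps b_0,1]^m,\quad p\in[\zeta,1]^m .
\]
The domain is a box in the coordinates $(x,t)$, and $G$ is concave by
Lemma~\ref{lem:convex}. The box is bounded away from zero and its endpoints have
polynomial bit length. The formulas for $u$ and $y$ therefore give the Lipschitz bound
and the evaluation procedure that the ellipsoid method requires.

We first bound $\max G$ from below. Take any equilibrium of any report, with prices
$p^*$ and bundle $x^*$ for the manipulator. Then $x^*+y(p^*)\le\one$. Also take
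equilibrium prices of the market without her, and scale them to a vector $p^\circ$ with
sum $1$. By homogeneity, $b_0\one+y(p^\circ)\le\one$. Apply Lemma~\ref{lem:box} to
$(x^*,p^*)$ and to $(b_0\one,p^\circ)$, and average the results in the coordinates
$(x,t)$ with weights $1-\eps$ and $\eps$. The average lies in the box, has violation at
most $\nu$, and has utility at least $(1-\eps)u(x^*)$. Hence
\[
\max G\ge(1-\eps)\OPT-\eps b_0\ge(1-2\eps)\OPT .
\]

Now compute a point $(x,p)$ whose value is within $\eps b_0$ of the maximum. Its value
is at least $(1-3\eps)\OPT>0$. It follows that $u(x)\ge(1-3\eps)\OPT$ and, since
$u(x)\le1$, that $\viol(x,p)\le1/\Lambda$.

It remains to turn this point into an exact report. Let $Q$ be a common denominator of
the elasticities. Approximate each $p_j$ by the $Q$-th power $r_j$ of a positive
rational, closely enough that $\viol(x,r)\le\omega:=2/\Lambda$. Polynomially many bits
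suffice, and $y(r)$ is rational. Put $\hat p=r/\sum_kr_k$ and $\hat x=\one-y(\hat p)$.
Then $\hat x$ is rational, and
\[
y_j(\hat p)=\Big(\sum_kr_k\Big)y_j(r)\le(1+\omega)(1-x_j+\omega)\le1-x_j+3\omega .
\]
Thus $\hat x_j\ge x_j-\eps^2b_0\ge(1-\eps)x_j>0$. Output the rational report
$a_j=\hat x_jr_j^{\sigma_0}$. It is proportional to the report that
Lemma~\ref{lem:implement} gives for $\hat p$, so the manipulator receives exactly
$\hat x$. Her utility is at least $(1-\eps)u(x)\ge(1-4\eps)\OPT$.
\end{proof}

Theorems~\ref{th:hard} and~\ref{th:easy} cover every set $\cE$. For a single elasticity
they read as follows.

\begin{corollary}
Assume $\mathrm{P}\ne\mathrm{NP}$, and let all buyers have the same fixed elasticity
$\sigma\in\mathbb{Q}_{\ge0}\cup\{\infty\}$. The best response problem has a
polynomial-time approximation scheme if and only if $\sigma\le2$.
\end{corollary}

\section{Conclusions}

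We determined the complexity of computing a best response in a Fisher market for every
fixed finite set of CES elasticities. The problem is convex in the prices when all
elasticities lie in $[0,1]$, and convex in the inverse prices when they all lie in
$[1,2]$. In every other case it is NP-hard to approximate within some constant factor.
The threshold $\sigma=2$ is the point at which a buyer's power mean of inverse prices
turns from concave to convex.

Two questions remain. Our reduction with equal budgets uses linear utilities, and we do
not know whether equal budgets make the problem easier for finite $\sigma>2$. We also do
not know the best approximation factor for linear utilities, which lies between $1/2$
and a constant below $1$.

\end{document}
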